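\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\rtwo}{\mathbf R^2}

\begin{document}

\title[The critical 2D Boussinesq system]{A short proof of global regularity for the 2D critical Boussinesq system with $\al>2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the 2D Boussinesq system with critical dissipation, $\al+\be=1$, has global regular solutions for large data when $\al>2/3$. The proof also produces solutions, smooth for $t>0$, from any finite energy velocity and any bounded, square integrable temperature.

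The new ingredient is a change of variables. We subtract from the vorticity the divergence of a vector field which is transported by the flow and damped at a rate comparable to the Lipschitz norm of the velocity. The resulting equation contains no commutator, and the argument reduces to two maximum principles and one $L^p$ inequality.
\end{abstract}

\keywords{Boussinesq equations, fractional dissipation, global regularity, maximum principle}
\subjclass[2020]{35Q35, 35B65, 76D03}
\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{BQE}
\left\{
\begin{array}{l}
\p_t u+u\cdot\nabla u+\nu\La^\al u=-\nabla P+\theta\mathbf e_2,\qquad \nabla\cdot u=0,\\
\p_t\theta+u\cdot\nabla\theta+\kappa\La^\be\theta=0,\qquad x\in\rtwo,\ t>0,\\
u(0)=u_0,\quad \theta(0)=\theta_0,
\end{array}
\right.
\end{equation}
for a velocity $u$, a pressure $P$ and a temperature $\theta$. Here $\nu,\kappa>0$, $\mathbf e_2=(0,1)$, and $\La^\ga$ is the Fourier multiplier with symbol $|\xi|^\ga$. The system describes a fluid driven by buoyancy, and its inviscid form is a close analogue of the axisymmetric Euler equations with swirl \cite{MB}.

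One full Laplacian, in either equation, is enough for global regularity \cite{Ch,HL}. For weaker dissipation, the line $\al+\be=1$ is critical. On it, a bounded temperature can be expected to generate a velocity in $C^\al=C^{1-\be}$, which is the borderline class of drifts for the diffusion $\La^\be$.

Hmidi, Keraani and Rousset \cite{HKR1,HKR2} settled the two endpoints of this line. Interior points were first reached by Jiu, Miao, Wu and Zhang \cite{JMWZ}. Their work, that of Stefanov and Wu \cite{SW}, and that of Wu, Xu, Xue and Ye \cite{WXXY} cover, respectively,
\[
\al>\frac{23-\sqrt{145}}{12}\approx0.913,\qquad \al>\frac{\sqrt{1777}-23}{24}\approx0.798,\qquad \al>\frac{10}{13}\approx0.769.
\]
The range $\al>2/3$ is the subject of the main theorem of Hadadifard and Stefanov \cite{HS}. Their argument combines a second change of variables, new commutator estimates, and successive $L^2$, $L^4$ and $L^6$ bounds with regularity theorems from \cite{JMWZ,WXXY}. The later papers \cite{SWXY2,LWXY} still record $10/13$ as the previous threshold for large data, and attribute the range $\al>2/3$ to Stefanov, Wu, Xu and Ye \cite{SWXY}, who assume $\|\theta_0\|_{L^\infty}$ small. Very recently Li, Wu, Xu and Ye \cite{LWXY} treated large data in $H^s$, $s>2$, for
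\[
\al>\frac{\sqrt{57}-5}{4}\approx0.637.
\]
They use a quadratic normal form, multilinear paradifferential estimates, a Besov space bootstrap, Silvestre's H\"older estimate \cite{Sil} and nonlocal Schauder theory.

Our aim is an elementary proof for $\al>2/3$; we do not reach the larger range of \cite{LWXY}. The proof uses no result from the papers above, and no regularity theorem for drift-diffusion equations or active scalars. Apart from local existence for smooth data, it relies only on the classical inequalities \eqref{mp} and \eqref{CZ}--\eqref{BKM}.

\subsection{Main result}

\begin{theorem}\label{main}
Let $\frac23<\al<1$, $\al+\be=1$ and $\nabla\cdot u_0=0$.
\begin{enumerate}
\item[(a)] If $u_0\in L^2$ and $\theta_0\in L^2\cap L^\infty$, then \eqref{BQE} has a global solution with
\[
(u,\theta)\in C([0,\infty);L^2)\cap C^1((0,\infty);H^k)\quad\text{for every }k.
\]
\item[(b)] Suppose that $u_0\in H^{1+\rho}$, $\theta_0\in H^{1+\sigma}$ and $\nabla\theta_0\in L^\infty$, where $\rho>\be$ and $\rho\le\sigma\le\rho+\frac\al2$. Then this solution satisfies, for every $T>0$,
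\[
(u,\theta)\in C([0,T];H^{1+\rho}\times H^{1+\sigma}),
\]
and it is the only solution in $C([0,T];L^2)\cap L^\infty_{loc}((0,T];H^1)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Note.} The theorem of \cite{HS} assumes $u_0\in H^{1+\rho}$, $\theta_0\in H^{1+\be+\rho}$ and $\nabla\theta_0\in L^\infty$, with $\rho>0$ small. It asserts a unique solution in $C([0,T];H^{1+\rho}\times H^{2+\rho})$. Part (a) covers all these data, for every $\rho>0$, and gives the asserted regularity on $(0,T]$. At $t=0$ the statement of \cite{HS} is false as printed, and needs two corrections.
\begin{itemize}
\item The space $H^{2+\rho}$ must be replaced by $H^{1+\be+\rho}$, the space of $\theta_0$.
\item The exponent $\rho$ cannot be arbitrarily small. For $0<\rho<\be$, Proposition \ref{sharp} gives admissible data for which \emph{no} solution is bounded in $H^{1+\rho}\times H^1$ near $t=0$. (The estimates of \cite{HS} themselves start from an initial vorticity in $H^{(1+\be)/2}$.)
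\end{itemize}
For every $\rho>\be$, the corrected statement is part (b) with $\sigma=\rho+\be$, which is allowed since $\be<\al/2$. We do not prove uniqueness for $\rho\le\be$, nor continuity in $H^{1+\rho}$ at $t=0$ for the borderline value $\rho=\be$.

\subsection{Some initial reductions}

As $\al\neq\be$, a rescaling of $t,x,u,\theta$ gives $\nu=\kappa=1$. We write $\|\cdot\|_p$ for the norm of $L^p(\rtwo)$, and call a function \emph{smooth} on a time interval $I$ if it lies in $C^1(I;H^k)$ for all $k$. For data in $\bigcap_kH^k$, the usual energy method \cite{MB} gives a unique smooth solution, which continues as long as its $H^3$ norm stays bounded.

Put $L_\ga=\p_t+u\cdot\nabla+\La^\ga$. Since $\nabla\cdot u=0$, smooth functions satisfy \cite{CC}
\begin{equation}\label{mp}
\|g(t)\|_p\le\|g(0)\|_p+\int_0^t\|L_\ga g\|_p\,dt',\qquad 2\le p\le\infty.
\end{equation}
The energy identity gives $\|u(t)\|_2\le\|u_0\|_2+t\|\theta_0\|_2$. Hence a smooth solution on $[0,T]$ obeys
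\begin{equation}\label{E}
\|u(t)\|_2+\|\theta(t)\|_2+\|\theta(t)\|_\infty\le E
\end{equation}
with $E=\|u_0\|_2+(1+T)\|\theta_0\|_2+\|\theta_0\|_\infty$. Unless stated otherwise, constants $c,C>0$ depend only on $\al$, $E$ and the exponents of the norms involved.

\subsection{Change of variables: a transported corrector}\label{sec:change}

In terms of the vorticity $\om=\p_1u_2-\p_2u_1$, the system reads
\[
L_\al\om=\p_1\theta,\qquad L_\be\theta=0,\qquad u=\nabla^\perp\Delta^{-1}\om.
\]
Following \cite{HKR1}, the earlier proofs remove $\p_1\theta$ by subtracting $\La^{-\al}\p_1\theta$, and possibly further terms, from $\om$. This inverts only the dissipative part of $L_\al$, and the transport part leaves commutators behind. We invert the transport part too.

Suppose that $\|\nabla u\|_\infty\le Q$ on a time interval beginning at $t=0$. Let $\chi(t)$ be a smooth cutoff with $\chi(0)=0$. Define the vector field $W$ as the solution of
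\begin{equation}\label{W}
L_\al W-W\cdot\nabla u+2QW=\chi\theta\,\mathbf e_1,\qquad W(0)=0,
\end{equation}
where $\mathbf e_1=(1,0)$. This is a linear system with smooth coefficients, so the energy method gives a unique smooth solution. Because $\nabla\cdot u=0$,
\[
\nabla\cdot(u\cdot\nabla W-W\cdot\nabla u)=u\cdot\nabla(\nabla\cdot W),
\]
and therefore $L_\al(\nabla\cdot W)=\chi\p_1\theta-2Q\nabla\cdot W$. Our new unknown is
\[
G=\chi\om-\nabla\cdot W.
\]
Since $\om=\nabla\cdot(u_2,-u_1)$, it satisfies
\begin{equation}\label{G}
L_\al G=\nabla\cdot F,\qquad G(0)=0,\qquad F=2QW+\chi'\,(u_2,-u_1).
\end{equation}
The cutoff serves only to make the estimates independent of the initial data.

\subsection{The a priori bound}

The quantity that we control is
\[
q(t)=\|\nabla u(t)\|_\infty+\|\nabla\theta(t)\|_\infty^\be.
\]

\begin{proposition}\label{apriori}
Let $\frac23<\al<1$ and $\al+\be=1$. Every smooth solution on $[0,T]$ that obeys \eqref{E} satisfies
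\[
q(t)\le C\min(t,1)^{-12},\qquad 0<t\le T,
\]
where $C$ depends only on $\al$ and $E$.
\end{proposition}

\subsection{Strategy of the proof and organization of the paper}

We assume $q\le Q$ on a short time interval and show that, at its end, $q$ is bounded by a power of $Q$ less than one.

The damping in \eqref{W} dominates the stretching term. As a result, $W$ is $O(1/Q)$ in $L^\infty$ and $O(1)$ in $C^\al$. So the $C^{2/3}$ norm of $QW$ is sublinear in $Q$ if $\frac23<\al$. On the other hand, this norm of $F$ controls $G$ in $L^p$ if $1-\frac\al2<\frac23$. Both conditions say that $\al>2/3$.

It follows that $u$ is $O(1)$ in $C^\al$ below a length scale $\ell$ which is much larger than $Q^{-1/\be}$, the scale at which $\theta$ could vary. A H\"older estimate for $\theta$ between these two scales gains a small power of $Q$, first for $\nabla\theta$ and then for $\om$.

Several of the ideas are borrowed. The use of a corrected vorticity is due to \cite{HKR1}, and the splitting of $u$ into a subcritical and a critical part to \cite{JMWZ}. The passage from a $C^\al$ drift to a H\"older continuous temperature is also used in \cite{LWXY}. Inequality \eqref{lower} is a form of the nonlinear lower bound of Constantin and Vicol \cite{CV}. Lemma \ref{max}(ii) is a simple case of estimates of Silvestre's type \cite{Sil}, and we prove it by the two-point method of \cite{KNV,CTV}. Equations with Lie transport, like \eqref{W}, are familiar from the impulse formulation of fluid mechanics \cite{Os}, and correctors with large damping from the Zvonkin transform \cite{FGP}. To our knowledge, the corrector \eqref{W}, with damping tied to the unknown Lipschitz norm, has not been used for this problem.

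Section \ref{sec:prelim} contains the linear estimates. Proposition \ref{apriori} is proved in Section \ref{sec:bounds}, and Theorem \ref{main} is deduced from it in Section \ref{sec:proof}. The Appendix justifies the restriction on $\rho$ and is not used in the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and classical inequalities}

We write
\[
\de_hg(x)=g(x+h)-g(x),\qquad [g]_s=\sup_{h\ne0}|h|^{-s}\|\de_hg\|_\infty,\qquad \|g\|_{H^s}=\|J^sg\|_2,
\]
where $J=(1-\Delta)^{1/2}$. Singular integrals are bounded on $L^p$, $1<p<\infty$, and in H\"older seminorms. Together with Morrey's inequality, this gives
\begin{equation}\label{CZ}
[\nabla^\perp\Delta^{-1}\nabla\cdot W]_\al\le C[W]_\al,\qquad
[\nabla^\perp\Delta^{-1}G]_{1-2/p}\le C\|G\|_p\quad(2<p<\infty).
\end{equation}
We use the elementary interpolation inequalities
\begin{equation}\label{interp}
[g]_{2/3}\le C\|g\|_\infty^{1-\frac2{3\al}}[g]_\al^{\frac2{3\al}},\qquad
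[g]_{2/3}\le C\|g\|_2^{1/6}\|\nabla g\|_\infty^{5/6},
\end{equation}
the Kato--Ponce inequality \cite{KP}
\begin{equation}\label{KP}
\|J^s(u\cdot\nabla g)-u\cdot\nabla J^sg\|_2\le C\big(\|\nabla u\|_\infty\|g\|_{H^s}+\|\nabla g\|_\infty\|u\|_{H^s}\big),\qquad s>0,
\end{equation}
and the Beale--Kato--Majda inequality \cite{BKM} for divergence free $u$, in the form
\begin{equation}\label{BKM}
\|\nabla u\|_\infty\le C\big(1+\|u\|_2+\|\om\|_\infty\log(e+\|u\|_{H^3})\big).
\end{equation}
(Frequencies below $1$ contribute at most $C\|u\|_2$, each dyadic block at most $C\|\om\|_\infty$, and frequencies above $2^j$ at most $C2^{-j}\|u\|_{H^3}$.)

Fix $\vp\in C_c^\infty(\{|x|<1\})$ with $\vp\ge0$ and $\int\vp=1$, and let $\vp_r=r^{-2}\vp(\cdot/r)$. As $\int\nabla\vp=0$,
\begin{equation}\label{moll}
\|\nabla\vp_r*g\|_\infty\le\|\nabla\vp\|_1\,r^{-1}\sup_{|h|\le r}\|\de_hg\|_\infty.
\end{equation}

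\subsection{Maximum principles}

For $0<\ga<1$, $\La^\ga g(x)$ is a positive multiple of $\int(g(x)-g(x-z))|z|^{-2-\ga}dz$. Also $\vp_r(z)\le\|\vp\|_\infty r^\ga|z|^{-2-\ga}$. Hence, at a point $x$ where $g$ attains its global maximum,
\begin{equation}\label{lower}
g(x)-\vp_r*g(x)=\int\vp_r(z)\big(g(x)-g(x-z)\big)\,dz\le Cr^\ga\La^\ga g(x),\qquad r>0.
\end{equation}
In the next lemma, $\|\cdot\|_I$ is the supremum norm on $I\times\rtwo$, and all constants depend only on $\ga$.

\begin{lemma}\label{max}
Let $0<\ga<1$, $\tau>0$, and let $u,g$ be smooth on $I=[t_0,t_1]$. Put $B=\|L_\ga g\|_I+\tau^{-1}\|g\|_I$. There is $c_\ga>0$ such that the following hold for $t\in[t_0+\tau,t_1]$.
\begin{enumerate}
\item[(i)] For every $r>0$, we have $\|g(t)\|_\infty\le\|\vp_r*g\|_I+Cr^\ga B$.
\item[(ii)] If $0<s\le\ga$, $\ell>0$, and $s\|\de_hu\|_I\le c_\ga|h|^{1-\ga}$ for $|h|\le\ell$, then
\[
[g(t)]_s\le C\ell^{-s}\big(\|g\|_I+\ell^\ga B\big).
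\]
\end{enumerate}
If $g(t_0)=0$, both statements hold for all $t\in I$, with $B=\|L_\ga g\|_I$.
\end{lemma}

\begin{proof}
It suffices to treat the case $g(t_0)=0$. The general case follows by applying it to $\chi g$, where $0\le\chi\le1$, $\chi(t_0)=0$, $\chi=1$ for $t\ge t_0+\tau$, and $|\chi'|\le2/\tau$. Note that $g\to0$ as $|x|\to\infty$, uniformly on $I$.

(i) At a positive maximum of $g$ over $I\times\rtwo$ we have $\p_tg\ge0$ and $\nabla g=0$, so $\La^\ga g\le B$. Apply \eqref{lower}, and repeat with $-g$.

(ii) Let $M=\sup_I[g]_s$. We may assume $M>2\ell^{-s}\|g\|_I$. Since $g$ is Lipschitz and $s<1$, the quotient $\de_hg(t,x)/|h|^s$ attains its supremum $M$ at some $(t,x,h)$ with $t>t_0$ and $0<|h|<\ell$. At this point,
\[
\p_t\de_hg\ge0,\qquad \nabla g(x+h)=\nabla g(x)=sM|h|^{s-2}h.
\]
Subtracting the values of $L_\ga g$ at $x+h$ and at $x$, we obtain
\begin{equation}\label{up}
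\La^\ga\de_hg(x)\le2B+sM|h|^{s-1}|\de_hu|\le2B+c_\ga M|h|^{s-\ga}.
\end{equation}
Next, fix $K\ge1$ with $\|\nabla\vp\|_1K^{\ga-1}\le\frac12$, and let $r=K|h|$. By \eqref{moll} and $s\le\ga$,
\[
|\vp_r*\de_hg|\le|h|\,\|\nabla\vp_r*g\|_\infty\le\|\nabla\vp\|_1K^{s-1}M|h|^s\le\tfrac12M|h|^s.
\]
The function $\de_hg(t,\cdot)$ attains its maximum $M|h|^s$ at $x$. So \eqref{lower} gives
\[
\La^\ga\de_hg(x)\ge2c_\ga M|h|^{s-\ga}
\]
with a constant depending only on $\ga$, which we take as the definition of $c_\ga$. Comparing with \eqref{up}, we get $c_\ga M\le2B|h|^{\ga-s}\le2B\ell^{\ga-s}$.
\end{proof}

\subsection{Two energy inequalities}

For $\al>2/3$, every large $p$ satisfies
\begin{equation}\label{p}
\frac23\Big(1-\frac2p\Big)>1-\frac\al2.
\end{equation}

\begin{lemma}\label{Lp}
Let $p$ be an even integer with $p\ge4$ and \eqref{p}. Let $u,G,F$ be smooth on $[0,t_1]$, with $\nabla\cdot u=0$, $L_\al G=\nabla\cdot F$ and $G(0)=0$. If $\|F\|_2+[F]_{2/3}\le N$ on $[0,t_1]$, then $\|G(t)\|_p\le CN\sqrt t$.
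\end{lemma}

\begin{proof}
Write $\nabla\cdot F=\La\Phi$ with $\Phi=\La^{-1}\nabla\cdot F$, so that $\|\de_h\Phi\|_p\le C\|\de_hF\|_p$. We have $\de_h(G^{p-1})=m\,\de_hG$, where
\[
m=(p-1)\int_0^1(G+z\,\de_hG)^{p-2}dz\ge0,\qquad \|m\|_{\frac p{p-2}}\le(p-1)\|G\|_p^{p-2}.
\]
By Plancherel's theorem, $\int g\La^\ga f\,dx=b_\ga\iint\de_hf\,\de_hg\,|h|^{-2-\ga}dx\,dh$ with $b_\ga>0$, for $0<\ga<2$. Multiply the equation by $G^{p-1}$, and use the inequalities of Young and H\"older:
\begin{align*}
\frac1p\frac d{dt}\|G\|_p^p
&=\iint m\Big(b_1\frac{\de_h\Phi\,\de_hG}{|h|^3}-b_\al\frac{(\de_hG)^2}{|h|^{2+\al}}\Big)dx\,dh\\
&\le C\iint m\frac{(\de_h\Phi)^2}{|h|^{4-\al}}\,dx\,dh
\le C\|G\|_p^{p-2}\int\frac{\|\de_hF\|_p^2}{|h|^{4-\al}}\,dh.
\end{align*}
Since $\|F\|_\infty\le CN$, interpolation between $L^2$ and $L^\infty$ gives $\|\de_hF\|_p\le CN\min(1,|h|)^{\frac23(1-\frac2p)}$. By \eqref{p}, the last integral is at most $CN^2$. Integrating in time yields $\|G(t)\|_p^2\le CN^2t$.
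\end{proof}

The second inequality is the routine Sobolev estimate for \eqref{BQE}. Let $0\le\rho\le\sigma\le\rho+\frac\al2$, and put
\[
Y=\|u\|_{H^{1+\rho}}^2+\|\theta\|_{H^{1+\sigma}}^2,\qquad D=\|u\|_{H^{1+\rho+\al/2}}^2+\|\theta\|_{H^{1+\sigma+\be/2}}^2.
\]
By \eqref{KP}, a smooth solution satisfies
\[
Y'+cD\le C(1+\|\nabla u\|_\infty)Y+C\|\nabla\theta\|_\infty\|u\|_{H^{1+\sigma}}\|\theta\|_{H^{1+\sigma}}.
\]
As $\|u\|_{H^{1+\sigma}}^2\le D$, Young's inequality gives
\begin{equation}\label{Sob}
Y'+cD\le C\big(1+\|\nabla u\|_\infty+\|\nabla\theta\|_\infty^2\big)Y.
\end{equation}
Now take $\rho=\sigma=k-1$. Interpolation with \eqref{E} gives $D\ge cY^{1+\be/(2k)}$. If $q\le Q$ with $Q\ge1$, then $Z=Y^{-\be/(2k)}$ satisfies $Z'\ge c-CQ^{2/\be}Z$. Integrating this, we find that
\begin{equation}\label{poly}
q\le Q\ \text{ on }[t-\tau,t]\quad\Longrightarrow\quad\|(u,\theta)(t)\|_{H^k}\le C\big(Q^{2/\be}+\tau^{-1}\big)^{k/\be}.
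\end{equation}

\section{Lipschitz bounds on $u$ and $\theta$}\label{sec:bounds}

The heart of the proof is the following gain of a power.

\begin{proposition}\label{gain}
There are $\ve>0$ and $C$, depending only on $\al$ and $E$, with the following property. Let $Q\ge2$ and $\tau=Q^{-1/12}$. If a smooth solution satisfies \eqref{E} and $q\le Q$ on $[0,4\tau]$, then
\[
q(4\tau)\le CQ^{1-\ve}\log Q.
\]
\end{proposition}

We prove this in four steps. Set
\[
\lambda=\max\Big(\frac2{3\al},\frac{11}{12}\Big)<1,\qquad \mu=\frac{1+\lambda}2,\qquad R=Q^{1/\be},\qquad \ell=R^{-\mu}.
\]
Thus $\|\nabla u\|_\infty\le Q$ and $\|\nabla\theta\|_\infty\le R$. Fix an even $p\ge4$ so large that \eqref{p} holds and $\mu(1-\frac2{\be p})\ge\lambda$. Take $0\le\chi\le1$ with $\chi(0)=0$, $\chi=1$ for $t\ge\tau$, and $|\chi'|\le2/\tau$. Define $W$, $G$ and $F$ as in Section \ref{sec:change}.

\subsection{Estimate for $W$}

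Consider a point of $[0,4\tau]\times\rtwo$ at which $|W|$ has a positive maximum, and let $e$ be the value of $W/|W|$ there. Then $e\cdot W$ is maximal at the same point, so $L_\al(e\cdot W)\ge0$ there, and \eqref{W} gives $2Q|W|\le Q|W|+E$. Similarly, multiplying \eqref{W} by $W$ gives $\frac12\frac d{dt}\|W\|_2^2+Q\|W\|_2^2\le E\|W\|_2$. Therefore
\begin{equation}\label{W1}
\|W\|_\infty\le E/Q,\qquad\|W\|_2\le E/Q.
\end{equation}
Returning to \eqref{W}, we see that $|L_\al W|\le4E$. Moreover $|\de_hu|\le Q|h|\le c_\al|h|^{1-\al}$ for $|h|\le(c_\al/Q)^{1/\al}$. Apply Lemma \ref{max}(ii) to the components of $W$, with $s=\ga=\al$ and this length scale. Since $W(0)=0$, we obtain
\begin{equation}\label{W2}
[W]_\al\le C(Q\cdot E/Q+4E)\le C\qquad\text{on }[0,4\tau].
\end{equation}

\subsection{Estimate for $G$ and $u$}

By \eqref{interp}, \eqref{W1} and \eqref{W2}, the field $F$ in \eqref{G} satisfies
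\[
\|F\|_2+[F]_{2/3}\le C\big(\tau^{-1}+Q^{\frac2{3\al}}+\tau^{-1}Q^{5/6}\big)\le CQ^\lambda.
\]
Lemma \ref{Lp} gives $\|G\|_p\le CQ^\lambda$. For $t\ge\tau$ we have $\om=G+\nabla\cdot W$, so \eqref{CZ} yields
\[
|\de_hu|\le C\big(Q^\lambda|h|^{1-2/p}+|h|^\al\big)=C\big(Q^\lambda|h|^{\be-2/p}+1\big)|h|^\al.
\]
Our choice of $p$ ensures that $\be>2/p$ and $Q^\lambda\ell^{\be-2/p}\le1$. Hence, with $A=A(\al,E)$,
\begin{equation}\label{drift}
|\de_hu|\le A|h|^\al\qquad\text{for }|h|\le\ell,\quad t\in[\tau,4\tau].
\end{equation}

\subsection{Estimate for $\theta$}

Let $s=\min(\be,c_\be/A)$. Since $\al=1-\be$, \eqref{drift} allows us to apply Lemma \ref{max}(ii) to $\theta$ on $[\tau,4\tau]$, with $\ga=\be$. Here $B\le E/\tau$ and $\ell^\be=Q^{-\mu}\le\tau$, so
\[
[\theta]_s\le C\ell^{-s}=CR^{\mu s}\qquad\text{on }[2\tau,4\tau].
\]
Next apply Lemma \ref{max}(i) to $\p_i\theta$ on $[2\tau,4\tau]$. As $L_\be\p_i\theta=-\p_iu\cdot\nabla\theta$, we have $B\le2QR=2R^{1+\be}$. With \eqref{moll}, this gives for every $r>0$
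\[
\|\nabla\theta\|_\infty\le C\big(r^{s-1}R^{\mu s}+r^\be R^{1+\be}\big)\qquad\text{on }[3\tau,4\tau].
\]
Choose $r=R^{-1-\eta}$, where $\eta=(1-\mu)s/2$. The first term in the parentheses is at most $R^{1-\eta}$, and the second equals $R^{1-\be\eta}$. With $\ve=\be\eta$, we conclude that
\begin{equation}\label{grad}
\|\nabla\theta\|_\infty\le CR^{1-\ve}\qquad\text{on }[3\tau,4\tau].
\end{equation}
Note that $0<\ve<1-\mu<\frac1{12}$.

\subsection{Estimate for $\om$}

Apply Lemma \ref{max}(i) to $\om$ on $[3\tau,4\tau]$, with $\ga=\al$ and $r=R^{-(1-\ve)}\le\ell$. By \eqref{moll} and \eqref{drift}, $|\vp_r*\om|\le Cr^{\al-1}$. By \eqref{grad} and $R\ge Q^3$,
\[
B\le C\big(R^{1-\ve}+Q^{13/12}\big)\le Cr^{-1}.
\]
Therefore
\[
\|\om(4\tau)\|_\infty\le Cr^{\al-1}=Cr^{-\be}=CQ^{1-\ve}.
\]
By \eqref{poly}, $\|u(4\tau)\|_{H^3}$ is bounded by a constant times a fixed power of $Q$. So \eqref{BKM} gives $\|\nabla u(4\tau)\|_\infty\le CQ^{1-\ve}\log Q$. Finally, $\|\nabla\theta(4\tau)\|_\infty^\be\le CQ^{1-\ve}$ by \eqref{grad}. This proves Proposition \ref{gain}. \qed

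\subsection{Proof of Proposition \ref{apriori}}

Let $d(t)=\min(t,1)$, and let $t_*>0$ maximize $d^{12}q$ over $[0,T]$. Put $d_*=d(t_*)$ and $Q=2^{12}q(t_*)$. On $[t_*-d_*/2,t_*]$ we have $d\ge d_*/2$, and hence $q\le Q$.

If $Q\ge(8/d_*)^{12}$, this interval has length at least $4Q^{-1/12}$. After a translation in time, Proposition \ref{gain} gives
\[
2^{-12}Q=q(t_*)\le CQ^{1-\ve}\log Q,
\]
so $Q\le C$. Otherwise $d_*^{12}Q<8^{12}$. In both cases $d_*^{12}q(t_*)\le C$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Existence}

By Proposition \ref{apriori} and \eqref{poly}, a smooth solution on $[0,T]$ satisfies
\begin{equation}\label{Hk}
\|(u,\theta)(t)\|_{H^k}\le C\min(t,1)^{-N_k},\qquad N_k=N_k(\al),
\end{equation}
for every $k$. In particular, smooth solutions are global.

Given data as in (a), let $(u^n,\theta^n)$ be the smooth solutions with data $\vp_{1/n}*(u_0,\theta_0)$. They obey \eqref{E} and \eqref{Hk} uniformly in $n$. By the equations, their time derivatives are bounded in every $H^k$ on compact subsets of $(0,\infty)$, and in $H^{-3}$ on each $[0,T]$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $(0,\infty)\times\rtwo$, and weakly in every $H^k$ at each $t>0$. The limit $(u,\theta)$ solves \eqref{BQE}, is smooth on $(0,\infty)$, and tends weakly in $L^2$ to $(u_0,\theta_0)$ as $t\to0$. The last convergence is strong, because $\|u(t)\|_2\le\|u_0\|_2+t\|\theta_0\|_2$ and $\|\theta(t)\|_2\le\|\theta_0\|_2$. This proves (a).

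\subsection{Continuity at $t=0$}

Assume the hypotheses of (b). Constants may now depend on $T$ and on the norms of the data, but not on $n$, and we omit the index $n$. Since $\rho>\be$, there is $p\in(2/\al,\infty)$ with $H^\rho\subset L^p$. Put $a=2/(p\al)<1$.

Let $t_1\le1$ be the largest time with $\int_0^{t_1}\|\nabla u\|_\infty dt\le1$. Apply \eqref{mp} first to $\p_i\theta$, using Gronwall's inequality, and then to $\om$. This gives
\[
\|\nabla\theta\|_p+\|\nabla\theta\|_\infty+\|\om\|_p\le C\qquad\text{on }[0,t_1].
\]
Let $M=\sup_{0<t\le t_1}t^a\|\om(t)\|_\infty$, which is finite. Apply Lemma \ref{max}(i) to $\om$ on $[t/2,t]$, with $\tau=t/2$ and $r^\al=\de t$, where $0<\de<1$. Since $|\vp_r*\om|\le Cr^{-2/p}$, we obtain $M\le C\de^{-a}+C\de(1+M)$. Choosing $\de$ small gives $M\le C$. Now \eqref{BKM} and \eqref{Hk} imply
\[
\|\nabla u(t)\|_\infty\le Ct^{-a}\log(e/t),\qquad 0<t\le t_1.
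\]
The right side is integrable, so $t_1\ge c>0$. Using Proposition \ref{apriori} for $t\ge c$, we conclude that
\begin{equation}\label{Lip}
1+\|\nabla u(t)\|_\infty+\|\nabla\theta(t)\|_\infty^2\le\psi(t)\qquad\text{on }(0,T],
\end{equation}
for some $\psi\in L^1(0,T)$ independent of $n$. By \eqref{Sob}, $Y(t)\le Y(0)\exp(C\int_0^t\psi)$.

Both bounds pass to the limit, with $Y(0)$ the squared norm of $(u_0,\theta_0)$ in $H^{1+\rho}\times H^{1+\sigma}$. So, as $t\to0$, $(u,\theta)(t)$ converges weakly to the data in this Hilbert space, and $\limsup Y(t)\le Y(0)$. Hence it converges strongly.

\subsection{Uniqueness}

Let $(\tilde u,\tilde\theta)\in C([0,T];L^2)\cap L^\infty_{loc}((0,T];H^1)$ be a solution with the same data. Its time derivative lies in $L^\infty_{loc}((0,T];H^{-1})$, so we may perform the $L^2$ estimate for $w=\tilde u-u$ and $\vartheta=\tilde\theta-\theta$ on $(0,T]$:
\[
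\frac12\frac d{dt}\big(\|w\|_2^2+\|\vartheta\|_2^2\big)\le\|\nabla u\|_\infty\|w\|_2^2+(1+\|\nabla\theta\|_\infty)\|w\|_2\|\vartheta\|_2.
\]
By \eqref{Lip} and Gronwall's inequality, $w=0$ and $\vartheta=0$. The proof of Theorem \ref{main} is complete. \qed

\appendix
\section{The restriction on $\rho$}

\begin{proposition}\label{sharp}
Let $\al,\be$ be as in Theorem \ref{main}, and let $0<\rho<\be$. There is a divergence free $u_0\in H^{1+\rho}$ such that \eqref{BQE}, with data $(u_0,0)$, has no solution in $L^\infty(0,T;H^{1+\rho}\times H^1)$ for any $T>0$.
\end{proposition}

We use the norm inflation theorem of C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO}. It implies that, for $0<\rho<1$ and any $K$, there is a smooth finite energy solution of the 2D Euler equations whose vorticity satisfies $\Omega(0)\in C_c^\infty$, $\|\Omega(0)\|_{H^\rho}\le1$ and $\|\Omega(1)\|_{H^\rho}\ge K$. Recall also that $\|\Omega\|_2$ is conserved, and that $\ve U(\ve t,x)$ solves the Euler equations whenever $U$ does. So for any $\ve,N>0$ there are a smooth Euler velocity $U$ and a time $S>0$ with
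\begin{equation}\label{Euler}
\|U(0)\|_{\dot H^{1+\rho}}\le\ve,\qquad\|U(S)\|_{\dot H^{1+\rho}}>2N.
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
Any solution in the stated class has $\theta\equiv0$, by the $L^2$ estimate. Let $X$ be the space of divergence free fields in $H^{1+\rho}$. Let $A_N$ be the set of $u_0\in X$ that admit a solution with $\theta\equiv0$ and $\|u(t)\|_{H^{1+\rho}}\le N$ on $[0,1/N]$. Such solutions are uniformly Lipschitz in time with values in $L^2$, so $A_N$ is closed by local compactness.

If the proposition fails, then $X=\bigcup_NA_N$. By Baire's theorem, some $A_N$ contains a ball of radius $2\ve$, whose center $\bar u_0$ may be taken in $\bigcap_kH^k$. Let $\bar u$ be the smooth solution with data $\bar u_0$. By uniqueness, $\|\bar u\|_{H^{1+\rho}}\le N$ on $[0,1/N]$.

Take $U$ as in \eqref{Euler}. For small $r>0$ and a point $x_r$ to be chosen, put
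\[
V(t,x)=r^\rho U\Big(\frac t{r^{1-\rho}},\frac{x-x_r}r\Big),\qquad t_r=Sr^{1-\rho}.
\]
This scaling preserves the Euler equations and the $\dot H^{1+\rho}$ norm, and $\|V\|_2=O(r^{1+\rho})$. For small $r$ we therefore have $t_r\le1/N$ and $\bar u_0+V(0)\in A_N$. Let $u$ be a corresponding solution.

The field $\bar u+V$ solves the velocity equation up to the error $\La^\al V+\bar u\cdot\nabla V+V\cdot\nabla\bar u$. On $[0,t_r]$, the first term is $O(r^{\rho+\be})$ in $L^2$. So are the other two, if we choose $|x_r|$ large enough. Also $\int_0^{t_r}\|\nabla(\bar u+V)\|_\infty dt=O(1)$. The $L^2$ estimate for the difference gives
\[
\|(u-\bar u-V)(t_r)\|_2=O(t_rr^{\rho+\be})=O(r^{1+\be}).
\]
Undoing the scaling, we see that $r^{-\rho}(u-\bar u)(t_r,x_r+r\,\cdot)$ differs from $U(S)$ by $O(r^{\be-\rho})$ in $L^2$, while its $\dot H^{1+\rho}$ norm is at most $2N$. Letting $r\to0$ yields $\|U(S)\|_{\dot H^{1+\rho}}\le2N$, which contradicts \eqref{Euler}.
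\end{proof}

\end{document}
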